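\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\prf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\half}{\tfrac12}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\HI}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Darboux curves in spaces of constant curvature, the linear Schroedinger equation and its Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of V. Jurdjevic (\cite{J}) that links framed curves in the Euclidean space $E^3$, the sphere $S^3$ and the hyperboloid $\HI^3$ to the non-linear Schroedinger equation. In each of these spaces a horizontal Darboux curve of length $L$ is determined by its unit tangent
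\begin{equation}\label{frame}
\Lambda(s)=R(s)B_1R^*(s),\qquad R_s=R\,(u_1A_1+u_2A_2+u_3A_3),
\end{equation}
where the frame $R(s)$ is a curve in $SU_2$ and $B_j$, $A_j=iB_j$ are the Pauli matrices. The theorem has three parts. First, the form
\begin{equation}\label{omega}
\omega_\Lambda(U_1,U_2)=\frac1i\int_0^L\langle\Lambda,[U_1,U_2]\rangle\,ds,
\end{equation}
in which $U_1,U_2$ are variations of $\Lambda$, is symplectic (Theorem \ref{symp}). Second, on frame-periodic curves the Hamiltonian equation of
\[
f=\half\int_0^L\|\Lambda_s\|^2\,ds=\half\int_0^L\kappa^2\,ds
\]
is Heisenberg's magnetic equation
\begin{equation}\label{hme}
\Lambda_t=\frac1i[\Lambda,\Lambda_{ss}]
\end{equation}
(Theorem \ref{ham}). Third, along any solution of (\ref{hme}) the function
\begin{equation}\label{psi}
\psi(s,t)=u(s,t)\exp\Big(i\int_0^su_1(\sigma,t)\,d\sigma\Big),\qquad u=u_2+iu_3,
\end{equation}
satisfies the non-linear Schroedinger equation
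\begin{equation}\label{nls}
\psi_t=i\psi_{ss}+i\big(\half|\psi|^2+c(t)\big)\psi
\end{equation}
with $c(t)$ real, and this last step can be reversed (Theorem \ref{main}).

All three parts will be read off from one substitution. The tangent is written in terms of a vector $w(s)\in\IC^2$ as
\[
\Lambda=\half I-ww^*,\qquad |w|=1,\qquad w^*w_s=0,
\]
and then
\[
\omega=4\int_0^L\im\,(\delta_1w)^*\delta_2w\,ds,\qquad f=2\int_0^L|w_s|^2\,ds,\qquad\psi=2\det(w_s,w).
\]
The form has constant coefficients, so it is closed. The Hamiltonian is the Dirichlet integral, so its flow obeys the linear Schroedinger equation
\begin{equation}\label{lin}
w_t=i(w_{ss}+Vw),
\end{equation}
with a real potential $V$ that accounts for the constraints. Finally, $\psi$ is a multiple of the Wronskian of two solutions of (\ref{lin}), the components of $w$. Equation (\ref{nls}) results from two applications of the product rule, and $V$ drops out of both.

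The passage to (\ref{nls}) goes back to H. Hasimoto (\cite{Has}) for filaments, and to M. Lakshmanan (\cite{L}) and V. Zakharov and L. Takhtajan (\cite{ZT}) for spin chains. The shortest proofs known to me use a parallel frame, as in N. Koiso (\cite{Ko}), N.-H. Chang, J. Shatah and K. Uhlenbeck (\cite{CSU}), and A. Nahmod, J. Shatah, L. Vega and C. Zeng (\cite{NSVZ}). Such a proof either determines the matrices of both derivatives of the frame and works out their compatibility condition, or commutes covariant derivatives and invokes the curvature of $S^2$. The symplectic statements then need a separate argument. For that, the usual short route is to regard $\omega$, which is essentially the form of J. Millson and B. Zombro (\cite{MZ}), as the integral over $s$ of pull-backs of the area form of $S^2$ (compare \cite{B}). The proof below dispenses with the time evolution of the frame and with covariant derivatives and curvature, and it obtains the symplectic statements from the same vector $w$. It uses no result of (\cite{J}). Its only analytic input is the existence, uniqueness and smooth dependence of solutions of linear ordinary differential equations.

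The ingredients have their own history. T. Needham (\cite{N}) represents framed curves by paths in $\IC^2$ with the constant symplectic form, and recovers the Millson--Zombro structure by reduction. A. Chern, F. Kn\"oppel, U. Pinkall, P. Schr\"oder and S. Weissmann (\cite{C}) study Schroedinger's equation for a unit vector in $\IC^2$ and relate it to the Landau--Lifschitz equation. Equation (\ref{lin}) is their flow in one dimension with the fluid at rest. Expressions of Wronskian type are familiar from Hirota's bilinear method (\cite{Hi}). What is offered here is the combination of these ideas into a single short proof.

Two statements in the preprint version of (\cite{J}), to which all section numbers refer, need adjustment. The term $c(t)$ cannot be omitted for anchored frames, and the Hamiltonian vector field need not preserve the initial tangent. The theorems below are stated so as to cover both points, and Section \ref{anchor} shows by examples that this is necessary. The further results of (\cite{J}) on elastic curves and commuting functions are separate from this theorem and are not treated.

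Section 2 introduces the vector $w$ and proves that $\omega$ is symplectic. Section 3 deals with the flow of $f$, first through Heisenberg's equation and then through the non-linear Schroedinger equation.

\section{Darboux curves and their symplectic form}

\subsection{Notations and geometric preliminaries}

All maps are smooth, and subscripts $s,t$ denote derivatives. Let $\fh$ be the space of Hermitian $2\times2$ matrices of trace zero. The conventions
\[
\langle A,B\rangle=2\Tr(AB),\qquad[A,B]=BA-AB
\]
are those of (\cite{J}). The matrices
\[
B_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B_2=\frac12\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
B_3=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
are an orthonormal basis of $\fh$, and $A_j=iB_j$. Vectors in $\IC^2$ are columns, $x^*y$ is their Hermitian product, and $\det(x,y)=x_1y_2-x_2y_1$.

The unit sphere $\Sigma$ of $\fh$ consists of the Hermitian matrices with eigenvalues $\pm\half$. These are the matrices
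\begin{equation}\label{hopf}
\Lambda=\half I-ww^*,\qquad|w|=1.
\end{equation}

\begin{definition}
A unit vector $w$ that satisfies (\ref{hopf}) is called a spinor of $\Lambda$. A curve of spinors $w(s)$ is called parallel if $w^*w_s=0$.
\end{definition}

A spinor is unique up to a phase. Every unit vector $w$ is the second column of exactly one $R\in SU_2$, and then $RB_1R^*=\half I-ww^*$.

The tangent space at $w$ to the unit sphere of $\IC^2$ is
\[
T_w=\{x:\re w^*x=0\}=i\IR w\oplus w^\perp,
\]
where $w^\perp$ is the complex line orthogonal to $w$. The differential of the map (\ref{hopf}) is
\[
\pi(x)=-(xw^*+wx^*),\qquad x\in T_w.
\]

\begin{lemma}\label{dict}
The map $\pi$ has kernel $i\IR w$ and takes $w^\perp$ onto the tangent plane of $\Sigma$ at $\Lambda$. For $x,y\in T_w$,
\begin{equation}\label{area}
\frac1i\langle\Lambda,[\pi x,\pi y]\rangle=4\im x^*y.
\end{equation}
If in addition $x\in w^\perp$, then $\langle\pi x,\pi y\rangle=4\re x^*y$ and $\pi(ix)=2i\Lambda\,\pi(x)$.
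\end{lemma}

\prf Since $\pi(iw)=0$, the components along $iw$ contribute to neither side of the formulas, and we may take $x,y\in w^\perp$. Then
\[
\pi x\,\pi y=xy^*+(x^*y)ww^*,\qquad\Lambda x=\half x,\qquad\Lambda w=-\half w.
\]
Hence $\Tr(\pi x\,\pi y)=2\re x^*y$, $\Tr(\Lambda\,\pi x\,\pi y)=-i\im x^*y$ and $2\Lambda\,\pi x=-(xw^*-wx^*)$, which give the three formulas. In particular $\|\pi x\|=2|x|$ on $w^\perp$, so $\pi$ is an isomorphism between the two real planes.
\qed

The next lemma is the familiar transport along a family of projections, due to T. Kato (\cite{Ka}).

\begin{lemma}\label{lift}
Let $\Lambda(s)$ be a curve in $\Sigma$ and let $w_0$ be a spinor of $\Lambda(0)$. The solution of $w_s=-\Lambda_sw$, $w(0)=w_0$, is a parallel spinor of $\Lambda(s)$. It depends smoothly on $\Lambda$ and $w_0$.
\end{lemma}

\prf The projection $P=\half I-\Lambda$ satisfies $P_s=P_sP+PP_s$, and the equation reads $w_s=P_sw$. The vector $e=(I-P)w$ therefore satisfies $e_s=-P_se$ and $e(0)=0$, so $Pw=w$. Then $w^*w_s=w^*PP_sPw=0$, and consequently $|w|=1$. Smooth dependence holds for every linear differential equation.
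\qed

\subsection{Darboux curves as Fr\'echet manifolds}

\begin{definition}
Let $R(s)$, $0\le s\le L$, be a curve in $SU_2$ and let $\Lambda=RB_1R^*$. The corresponding horizontal Darboux curve is the solution of
\[
\begin{array}{lll}
g_s=g\Lambda,&g(0)=I,&\mbox{in $SL_2(\IC)$, for $\HI^3=SL_2(\IC)/SU_2$},\\
g_s=g\,(i\Lambda),&g(0)=I,&\mbox{in $SU_2=S^3$},\\
g_s=\Lambda,&g(0)=0,&\mbox{in $\fh=E^3$}.
\end{array}
\]
It is anchored if $R(0)=I$, and frame-periodic if $R$ is smoothly periodic with period $L$.
\end{definition}

In each case $g$ and $\Lambda$ determine one another, and the curve in the base space has curvature $\kappa=\|\Lambda_s\|$. We therefore identify $g$ with $\Lambda$.

By Lemma \ref{lift} every curve in $\Sigma$ has a frame, and the frame can start at $I$ when $\Lambda(0)=B_1$. If $\Lambda$ is periodic, the spinor of that lemma satisfies $w(s+L)=e^{i\alpha}w(s)$ for a real constant $\alpha$, by uniqueness. Then $e^{-i\alpha s/L}w(s)$ is the second column of a periodic frame. So in all three geometries the horizontal Darboux curves, and the frame-periodic ones, form the spaces
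\[
\cD=C^\infty([0,L],\Sigma),\qquad\cP=C^\infty(\IR/L\mathbb{Z},\Sigma).
\]
The anchored curves form the subspaces $\cD_0$ and $\cP_0$ given by $\Lambda(0)=B_1$.

A tangent vector at $\Lambda$ is a curve $U(s)$ in $\fh$ with $\langle\Lambda,U\rangle=0$. It is periodic for $\cP$ and $\cP_0$, and it vanishes at $s=0$ for $\cD_0$ and $\cP_0$. On each of the four spaces the maps $U\mapsto(\Lambda+U)/\|\Lambda+U\|$, with inverses $\Lambda'\mapsto\Lambda'/\langle\Lambda,\Lambda'\rangle-\Lambda$, form a Fr\'echet atlas.

\begin{remark}\rm
In (\cite{J}) a tangent vector is recorded by the solution of a linear differential equation with forcing term $U$, but the form is defined through $U$ alone, as in (\ref{omega}). For the sphere that paper uses $\tilde\Lambda=i\Lambda$, $\tilde U=iU$ and the product $-2\Tr(AB)$. Its form $-\int_0^L\langle\tilde\Lambda,[\tilde U_1,\tilde U_2]\rangle\,ds$ is then equal to (\ref{omega}), and its equation $\tilde\Lambda_t=[\tilde\Lambda_{ss},\tilde\Lambda]$ is (\ref{hme}) (Sections 2.4 and 4.1 there). One proof therefore serves the three geometries.
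\end{remark}

\subsection{The symplectic structure}

\begin{theorem}\label{symp}
The form (\ref{omega}) is symplectic on each of $\cD$, $\cP$, $\cD_0$ and $\cP_0$. That is, it is closed, and $\omega(U,\cdot)\neq0$ whenever $U\ne0$. On $\cD_0$ and $\cP_0$ it is exact.
\end{theorem}

\prf Near any given curve choose a spinor $w_0$ of $\Lambda(0)$ smoothly, by normalizing $(\half I-\Lambda(0))v$ for a suitable fixed vector $v$. Lemma \ref{lift} then gives a smooth map $\Lambda\mapsto w$ into the vector space $C^\infty([0,L],\IC^2)$. If its differential takes $U$ to $x$, then $U=\pi x$. By (\ref{area}), $\omega$ is the pull-back of
\[
\Omega(x,y)=4\int_0^L\im x^*y\,ds.
\]
This constant form is the exterior derivative of $\theta_w(x)=2\int_0^L\im w^*x\,ds$, so $\omega$ is closed. On the anchored spaces $w_0=(0,1)^T$ serves everywhere, so $\omega$ is exact.

If $U$ is a tangent vector then so is $2i\Lambda U$, and Lemma \ref{dict} gives
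\begin{equation}\label{nondeg}
\frac1i\langle\Lambda,[U,2i\Lambda U]\rangle=\|U\|^2
\end{equation}
at each $s$. Hence $\omega(U,2i\Lambda U)>0$ unless $U=0$.
\qed

\section{The Hamiltonian flow of $\frac12\int_0^L\kappa^2(s)\,ds$}

From now on $t$ ranges over an interval, and the word parallel refers to the variable $s$. Every family $\Lambda(s,t)$ has a smooth parallel spinor $w(s,t)$, obtained by applying Lemma \ref{lift} first in $t$ along $s=0$ and then in $s$.

\subsection{Heisenberg's magnetic equation}

\begin{theorem}\label{ham}
(a) The Hamiltonian vector field of $f$ on $\cP$ is $\cX_f=\frac1i[\Lambda,\Lambda_{ss}]$. A curve $t\mapsto\Lambda(\cdot,t)$ in $\cP$, or in $\cP_0$, satisfies Hamilton's equation $df=\omega(\Lambda_t,\cdot)$ of that space if and only if it satisfies (\ref{hme}).

(b) Let $w(s,t)$ be a parallel spinor of a family $\Lambda(s,t)$, periodic or not. Then $\Lambda$ satisfies (\ref{hme}) if and only if $w$ satisfies (\ref{lin}) for some real function $V(s,t)$.
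\end{theorem}

\prf For a parallel spinor $\Lambda\Lambda_s-\Lambda_s\Lambda=ww_s^*-w_sw^*$. Also $w^*w_{ss}=-|w_s|^2$ is real, so $iw_{ss}\in T_w$. Differentiating the first identity gives
\begin{equation}\label{field}
\frac1i[\Lambda,\Lambda_{ss}]=i(ww_{ss}^*-w_{ss}w^*)=\pi(iw_{ss}).
\end{equation}
Since $\Lambda_t=\pi(w_t)$ and the kernel of $\pi$ is $i\IR w$, this proves (b).

By Lemma \ref{dict}, $f=2\int_0^L|w_s|^2\,ds$. Let $U=\pi x$ be tangent to $\cP$, with $x$ the corresponding variation of $w$. Then
\[
df(U)=4\int_0^L\re w_s^*x_s\,ds=-4\int_0^L\re w_{ss}^*x\,ds=\Omega(iw_{ss},x)=\omega(\cX_f,U).
\]
There is no boundary term, because $4\re w_s^*x=\langle\Lambda_s,U\rangle$ is periodic.

Thus (\ref{hme}) implies Hamilton's equation. Conversely, Hamilton's equation on either space says that $Y=\Lambda_t-\cX_f$ satisfies $\omega(Y,U)=0$ for all periodic $U$ with $U(0)=0$. Take $U=2i\rho\Lambda Y$, with $\rho$ a real function supported in $(0,L)$. By (\ref{nondeg}), $\int_0^L\rho\|Y\|^2\,ds=0$ for every such $\rho$, so $Y=0$.
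\qed

\subsection{The non-linear Schroedinger equation}

\begin{theorem}\label{main}
(a) Let $R(s,t)$ be a family of frames as in (\ref{frame}) such that $\Lambda=RB_1R^*$ satisfies (\ref{hme}). Then the function (\ref{psi}) satisfies (\ref{nls}) for a real function $c(t)$. If $R(0,t)=I$ for all $t$, then $c(t)=-\half|\psi(0,t)|^2$. In every case $\psi\exp(-i\int c\,dt)$ satisfies
\begin{equation}\label{nls0}
\psi_t=i\psi_{ss}+\tfrac i2|\psi|^2\psi.
\end{equation}

(b) Every solution of (\ref{nls}) with real $c(t)$ comes in this way from a solution of (\ref{hme}).
\end{theorem}

\prf Let $z$ and $y$ be the columns of $R$. The second column of the equation for $R$ in (\ref{frame}) is $y_s=\half(uz-iu_1y)$. Therefore
\[
w=y\exp\Big(\frac i2\int_0^su_1\,d\sigma\Big)
\]
is a parallel spinor of $\Lambda$. Since $\det(z,y)=1$,
\[
\psi=2\det(w_s,w),\qquad|\psi|=2|w_s|.
\]
Define the real function $\gamma$ by $2w^*w_t=i\gamma$. The vectors $w_s$ and $w_t-\frac i2\gamma w$ both lie in the line $w^\perp$, so $4\det(w_s,w_t)=i\gamma\psi$. The product rule and the relation $(w^*w_s)_t=0$ now give
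\begin{align}
\psi_t&=2\det(w_t,w)_s+4\det(w_s,w_t)=2\det(w_t,w)_s+i\gamma\psi,\label{one}\\
\gamma_s&=-2i\,(w_s^*w_t-w_t^*w_s)=4\im w_s^*w_t.\label{two}
\end{align}
So far $R$ has been arbitrary. If $\Lambda$ satisfies (\ref{hme}), then $w_t=i(w_{ss}+Vw)$ by Theorem \ref{ham}, and so
\[
2\det(w_t,w)=2i\det(w_{ss},w)=i\psi_s,\qquad 4\im w_s^*w_t=4\re w_s^*w_{ss}=\half(|\psi|^2)_s.
\]
Hence (\ref{two}) says that $\gamma=\half|\psi|^2+c(t)$, and (\ref{one}) is (\ref{nls}). If $R(0,t)=I$, then $w(0,t)$ is constant and $\gamma(0,t)=0$, which determines $c$. The last assertion of (a) follows by substitution.

For (b) we use the uniqueness argument of (\cite{NSVZ}, Section 3), with the roles of $s$ and $t$ exchanged. Given $\psi$, put $\hat\xi=i\psi_s$ and $\hat\gamma=\half|\psi|^2+c$. Define $R\in SU_2$ by solving
\[
R_t=\frac12R\begin{pmatrix}-i\hat\gamma&\hat\xi\\-\overline{\hat\xi}&i\hat\gamma\end{pmatrix}\ \mbox{ along }s=0,\qquad\mbox{and then}\qquad
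R_s=\frac12R\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}.
\]
This frame has $u_1=0$ and $u=\psi$, so $w=y$ and $w_s=\half\psi z$. With $\xi=2\det(w_t,w)$ we have $w_t=\half(\xi z+i\gamma w)$, and (\ref{one}) and (\ref{two}) read
\[
\xi_s=\psi_t-i\gamma\psi,\qquad\gamma_s=\im\bar\psi\xi.
\]
For fixed $t$ this is a linear ordinary differential equation for $(\xi,\gamma)$. By (\ref{nls}) the pair $(\hat\xi,\hat\gamma)$ is also a solution, and the two agree at $s=0$. Hence $\xi=i\psi_s$, that is, $\det(w_t-iw_{ss},w)=0$. So $w_t-iw_{ss}$ lies in $\IC w\cap T_w=i\IR w$. This is (\ref{lin}), and Theorem \ref{ham} gives (\ref{hme}).
\qed

\begin{remark}\rm
The phase in the definition of $w$ is the usual change to a parallel frame, and (\ref{one}) and (\ref{two}) are equivalent to the compatibility equations of that frame. The saving lies in their derivation, which needs only the product rule for $\det(x,y)$ and $x^*y$, and in the fact that (\ref{lin}) can be substituted into them directly.
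\end{remark}

\begin{remark}\rm
In $E^3$ the operation $\frac1i[A,B]$ is the vector product, and (\ref{hme}) is the $s$-derivative of the filament equation $g_t=g_s\times g_{ss}$. A Serret--Frenet frame has $u_1=\tau$ and $u=i\kappa$. Thus Theorem \ref{main} contains Hasimoto's result (\cite{Has}) for $\kappa\exp(i\int\tau\,ds)$.
\end{remark}

\subsection{The role of the anchor}\label{anchor}

The theorem in Section 4.2 of (\cite{J}) asserts (\ref{nls0}) for anchored frames, and its proof uses $u(0,t)=0$. When that condition holds, Theorem \ref{main} gives $c=0$ and hence exactly that assertion. But anchoring does not imply the condition. The frame
\[
R(s,t)=\exp(ksA_3),\qquad k=4\pi/L,
\]
is anchored and periodic. It has $\Lambda_{ss}=-k^2\Lambda$, so $\Lambda$ is a stationary solution of (\ref{hme}). Here $\psi=ik$, which satisfies (\ref{nls}) with $c=-k^2/2$ and does not satisfy (\ref{nls0}). A term of this kind is allowed for in the introduction of (\cite{J}), and the same correction $-\half|\psi(0,t)|^2$ appears, for instance, in (\cite{AH}). It is removed by replacing $R$ with $R\exp(A_1\int c\,dt)$, which leaves $\Lambda$ unchanged.

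Similarly, $\cX_f$ is tangent to $\cP_0$ only at curves with $[\Lambda,\Lambda_{ss}](0)=0$. This fails when $\Lambda$ runs at constant speed around a small circle of $\Sigma$ through $B_1$. By the last step in the proof of Theorem \ref{ham}, no tangent vector to $\cP_0$ represents $df$ at such a curve. The Hamiltonian vector field is therefore defined on $\cP$, and the anchored trajectories considered in (\cite{J}) are those of its integral curves that remain in $\cP_0$. Theorems \ref{ham} and \ref{main} apply to all of them.

\end{document}
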